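\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsfonts,mathtools,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\cM}{\mathcal M_1}

\title[High Gaussian minima: a short proof]{High Gaussian Minima: A Short Proof of the Overshoot and Location Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be the minimum of a continuous centred Gaussian process on a compact
metric space, and suppose that the least covariance energy $\sigma_*^2$ of a
probability measure is positive. Hashorva and Novikov proved that, given $M>u$
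and as $u\to\infty$, the variable $u(M-u)$ becomes exponential with mean
$\sigma_*^2$, and the law of any minimizer accumulates only at measures of
least energy. We derive both theorems, in full generality, from a single
covariance identity. The only Gaussian tools are the shift formula and
Fernique's theorem. In particular, the proof needs neither log-concavity nor
an analysis of tied minimizers.
\end{abstract}

\maketitle

\section{Introduction}

Consider first a centred Gaussian vector $\boldsymbol X$ in $\mathbb R^n$ whose
covariance matrix $\Sigma$ is nonsingular. Denote by $M$ its smallest
coordinate and by $T$ the index of that coordinate. Let $\boldsymbol p$ be the
probability vector for which $\boldsymbol p^{\mathsf T}\Sigma\boldsymbol p$ takes
its least value $\sigma_*^2$. Then, for $x\geq0$ and $u\to\infty$,
\begin{equation}
 \Pp\{u(M-u)>x\mid M>u\}\longrightarrow e^{-x/\sigma_*^2},
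 \qquad
 \boldsymbol p_u:=\bigl(\Pp\{T=i\mid M>u\}\bigr)_{i\leq n}
 \longrightarrow\boldsymbol p.
 \label{eq:finite}
\end{equation}
These limits can be read off from the joint asymptotics of all the coordinates;
see \cite{Hashorva2007} and \cite[Section~1]{HN}. They are also encoded in the
integration by parts formula
\begin{equation}
 \Pp\{M>u\}\,\Sigma\boldsymbol p_u
 =\Ee\{\boldsymbol X(M-u)_+\}
 =\int_u^\infty\Ee\{\boldsymbol X;M>v\}\,dv,
 \label{eq:finite-identity}
\end{equation}
where $a_+=\max\{a,0\}$ and $\Ee\{U;A\}=\Ee\{U\mathbf 1_A\}$. Given $M>v$ with
$v$ large, $\boldsymbol X/v$ is close to $\Sigma\boldsymbol p/\sigma_*^2$. The
direction of the vector in \eqref{eq:finite-identity} therefore identifies the
limit of $\boldsymbol p_u$. Its length compares the tail of $M$ with an integral
of that tail, and this determines the overshoot. In this note we turn that
observation into a proof for arbitrary continuous Gaussian processes.

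For smooth processes on an interval, the analogues of \eqref{eq:finite} are due
to Chakrabarty and Samorodnitsky \cite[Theorems~4.3 and~4.4]{CS}. The location
of the minimum of non-smooth stationary processes was studied in
\cite[Theorem~4.1]{WCS}. The general theorems are those of Hashorva and Novikov
\cite{HN}. Their proof begins with Gaussian regression, the absolute continuity
of the law of $M$, its logarithmic tail asymptotics and the Borell--TIS
inequality, and then splits in two. The overshoot is obtained from the
log-concavity of Gaussian measures. The location is obtained from a lemma on
tied minimizers, Danskin's formula, integration by parts, and an orthogonal
decomposition in the reproducing kernel Hilbert space followed by a truncation
estimate. The later paper \cite{DHN} gives finer asymptotics under additional
assumptions, and refers to the same log-concavity argument for the general
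overshoot limit.

From \cite{HN} we keep the integration by parts identity and the comparison of
the conditioned path, and of its minimizer, with the optimal potential. The
simplification comes from three changes. First, the identity is deduced from a
one-sided inequality, so the minimum is never differentiated and ties play no
role. Second, it is written as an integral over levels, as in
\eqref{eq:finite-identity}, after which one first-moment bound controls all the
error terms. Third, the resulting relation gives the overshoot as well as the
location, so no separate argument is needed for it.

\medskip
Organisation of the note: Section~2 fixes the notation and formulates the two
theorems. They are proved in Section~3, where no result of \cite{HN} is assumed.

\section{Main results}

Throughout, $K$ is a nonempty compact metric space and $X(t)$, $t\in K$, is a
centred Gaussian process with paths in $C(K)$. We use Fernique's theorem
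\cite{Fernique} in the form
\begin{equation}
 A:=\Ee\bigl\{e^{\alpha\|X\|_\infty^2}\bigr\}<\infty
 \qquad\text{for some }\alpha>0,
 \label{eq:fernique}
\end{equation}
where $\|\cdot\|_\infty$ is the supremum norm. By dominated convergence, the
covariance $R(s,t)=\Ee\{X(s)X(t)\}$ is continuous. With a finite signed Borel
measure $\eta$ on $K$ we associate
\[
 X_\eta=\int_KX\,d\eta,\qquad
 k_\eta(s)=\int_KR(s,t)\,\eta(dt),\qquad
 \mathcal E_R(\eta)=\int_Kk_\eta\,d\eta.
\]
The function $k_\eta$ is the potential of $\eta$, and the energy
$\mathcal E_R(\eta)$ is the variance of the centred Gaussian variable $X_\eta$.
On the weakly compact set $\cM(K)$ of probability measures the energy is
continuous, so it has a least value $\sigma_*^2$. We call $\nu\in\cM(K)$ optimal
if $\mathcal E_R(\nu)=\sigma_*^2$.

Put $M=\min_{t\in K}X(t)$, and let $T$ be any $K$-valued random variable with
$X(T)=M$ almost surely. Such variables exist: write $K$ as the image of the
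Cantor set under a continuous map $\pi$, and apply $\pi$ to the leftmost
minimizer of $X\circ\pi$. When $\sigma_*^2>0$, Lemma~\ref{lem:shape} below shows
that
\[
 q(u)=\Pp\{M>u\}
\]
never vanishes. We then write $\Ee_u$ for expectation given $M>u$, and
$\mu_u=\mathcal L(T\mid M>u)$ for the conditional law of $T$.

The first statement is \cite[Theorem~2.1]{HN}.

\begin{theorem}
\label{thm:overshoot}
Assume $\sigma_*^2>0$. As $u\to\infty$, the law
$\mathcal L(u(M-u)\mid M>u)$ tends weakly to the exponential law with mean
$\sigma_*^2$.
\end{theorem}

The second is \cite[Theorem~2.3]{HN}. It requires uniqueness neither of the
sample minimizer nor, in its first part, of the optimal measure.

\begin{theorem}
\label{thm:location}
Assume $\sigma_*^2>0$ and fix an optimal measure $\nu$. If
$\mu_{u_n}\Longrightarrow\mu$ for some sequence $u_n\to\infty$, then
$k_\mu=k_\nu$ and $\mu$ is optimal. If $\nu$ is the only optimal measure, then
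$\mu_u\Longrightarrow\nu$ as $u\to\infty$.
\end{theorem}

\begin{remark}
\label{rem:rates}
The proof gives error bounds with no extra work. As $u\to\infty$, with $x\geq0$
fixed,
\[
 \Pp\{u(M-u)>x\mid M>u\}=e^{-x/\sigma_*^2}+O(u^{-1/2}),
 \qquad
 \|k_{\mu_u}-k_\nu\|_\infty=O(u^{-1/2}).
\]
We do not claim that this order is sharp.
\end{remark}

\begin{example}[Brownian motion]
Take $K=[a,b]$ with $0<a<b$ and $R(s,t)=\min\{s,t\}$. Since $R\geq a$, with
strict inequality on $(a,b]^2$, the only optimal measure is the point mass
$\delta_a$, and $\sigma_*^2=a$. Here $k_{\mu_u}(b)=\Ee_u\{T\}$. Thus the limiting
overshoot has mean $a$, and $\Ee_u\{T\}=a+O(u^{-1/2})$.
\end{example}

\section{Proofs}

We start with two standard facts and their verification. The first is the
Cameron--Martin shift formula: for every finite signed measure $\eta$ and every
Borel function $F:C(K)\to[0,\infty)$,
\begin{equation}
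 \Ee\{F(X+k_\eta)\}
 =\Ee\bigl\{F(X)\,e^{X_\eta-\mathcal E_R(\eta)/2}\bigr\}.
 \label{eq:shift}
\end{equation}
Indeed, if $F(x)=\exp\{\int x\,d\zeta\}$ for a finitely supported signed measure
$\zeta$, both sides equal $\exp\{\int k_\eta\,d\zeta+\mathcal E_R(\zeta)/2\}$.
These Laplace transforms determine the finite-dimensional distributions, and
hence the law on $C(K)$.

From now on $\sigma_*^2>0$ and $\nu$ is a fixed optimal measure. As in
\cite{HN}, put $Y=X_\nu$ and $m=k_\nu/\sigma_*^2$. The second fact is that
\begin{equation}
 m\geq1\ \text{ on }K,\qquad \int_Km\,d\nu=1,\qquad M\leq Y.
 \label{eq:basic}
\end{equation}
The last two relations are immediate. The first is the usual optimality
condition, cf.\ \cite[Theorem~4.3]{AMS}: the function
$\varepsilon\mapsto\mathcal E_R((1-\varepsilon)\nu+\varepsilon\delta_t)$ on
$[0,1]$ is smallest at $0$, where its derivative is $2(k_\nu(t)-\sigma_*^2)$.

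\subsection{Concentration around the optimal potential}

For $u>0$ let
\[
 \Delta_u=\|X/u-m\|_\infty.
\]
The following lemma is a first-moment version of the concentration in
probability found in \cite[Section~3.1]{HN}.

\begin{lemma}
\label{lem:shape}
We have $q(u)>0$ for all $u$, and $\Ee_u\{\Delta_u\}=O(u^{-1/2})$ as
$u\to\infty$.
\end{lemma}

\begin{proof}
Since $q$ is nonincreasing, we may assume $u>0$. Formula \eqref{eq:shift},
applied to $F(\,\cdot-vm)$ and $\eta=v\nu/\sigma_*^2$, reads
\begin{equation}
 \Ee\{F(X)\}
 =\Ee\Bigl\{F(X-vm)\,e^{(2vY-v^2)/(2\sigma_*^2)}\Bigr\},
 \qquad v\in\mathbb R.
 \label{eq:tilt}
\end{equation}
Choose $L>0$ with $\Pp\{\|X\|_\infty<L\}\geq1/2$, and take $v=u+L$ and
$F(x)=\mathbf 1_{\{\|x\|_\infty<L\}}$. If $\|X-vm\|_\infty<L$, then
\eqref{eq:basic} gives $u<M\leq Y<u+2L$. As $2vY-v^2\leq Y^2$, we obtain
\[
 \tfrac12\leq q(u)\,e^{(u+2L)^2/(2\sigma_*^2)}.
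\]
In particular $q(u)>0$. Next take $v=u$ and $F(x)=e^{\alpha\|x\|_\infty^2}$ in
\eqref{eq:tilt}, and keep only the event $\{M>u\}$, on which $Y>u$. This gives
\[
 A\geq q(u)\,e^{u^2/(2\sigma_*^2)}\,
 \Ee_u\bigl\{e^{\alpha u^2\Delta_u^2}\bigr\}.
\]
By Jensen's inequality and the last two displays,
\[
 \alpha u^2\bigl(\Ee_u\{\Delta_u\}\bigr)^2
 \leq\log\Ee_u\bigl\{e^{\alpha u^2\Delta_u^2}\bigr\}
 \leq\log(2A)+\frac{2L(u+L)}{\sigma_*^2}.\qedhere
\]
\end{proof}

\subsection{A covariance identity}

The next identity appears in \cite[Section~3.4]{HN}. For earlier formulas of
this kind, with the maximum in place of $(M-u)_+$, see \cite{Pimentel} and
\cite[Theorem~4]{LP}. We prove it by the touching argument familiar from
envelope theorems \cite{MS}, applied after taking expectations.

\begin{lemma}
\label{lem:identity}
For all $s\in K$ and $u\in\mathbb R$,
\begin{equation}
 \Ee\{R(s,T);M>u\}=\Ee\{X(s)(M-u)_+\}.
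 \label{eq:identity}
\end{equation}
\end{lemma}

\begin{proof}
Both sides are right-continuous in $u$, and the law of $M$ has at most countably
many atoms. We may therefore assume $\Pp\{M=u\}=0$. Evaluation at $T$ shows
that, for $\varepsilon$ of either sign,
\[
 \min_{t\in K}\{X(t)+\varepsilon R(s,t)\}\leq M+\varepsilon R(s,T).
\]
Hence \eqref{eq:shift}, with $\eta=\varepsilon\delta_s$ and
$F(x)=(\min_Kx-u)_+$, yields
\[
 \Ee\bigl\{(M-u)_+\,e^{\varepsilon X(s)-\varepsilon^2R(s,s)/2}\bigr\}
 \leq\Ee\bigl\{(M-u+\varepsilon R(s,T))_+\bigr\},
 \qquad\varepsilon\in\mathbb R,
\]
with equality at $\varepsilon=0$. Both sides may be differentiated at $0$ under
the expectation: the left by \eqref{eq:fernique}, and the right because $R$ is
bounded and $M\neq u$ almost surely. Their difference has an extremum at $0$, so
the two derivatives coincide. This is \eqref{eq:identity}.
\end{proof}

We now combine the two lemmas. For $u>0$ set
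\[
 J(u)=\int_u^\infty v\,q(v)\,dv,
\]
which is positive and finite because $0<q(v)\leq\Pp\{Y>v\}$. The left side of
\eqref{eq:identity} is $q(u)k_{\mu_u}(s)$. On the right side, write
$(M-u)_+=\int_u^\infty\mathbf 1_{\{M>v\}}\,dv$ and use Fubini's theorem. Since
$|X(s)/v-m(s)|\leq\Delta_v$, Lemma~\ref{lem:shape} gives, uniformly in $s\in K$
as $u\to\infty$,
\begin{equation}
 q(u)\,k_{\mu_u}(s)
 =\int_u^\infty v\,q(v)\,\Ee_v\{X(s)/v\}\,dv
 =J(u)\bigl(m(s)+O(u^{-1/2})\bigr).
 \label{eq:main}
\end{equation}
Integrate this with respect to $\nu(ds)$. By the symmetry of $R$, the left side
becomes $\sigma_*^2q(u)\Ee_u\{m(T)\}$. Moreover, \eqref{eq:basic} and $X(T)=M$
imply
\[
 1\leq m(T)\leq\frac Mu+\Delta_u\leq\frac Yu+\Delta_u\leq1+2\Delta_u,
\]
so that $\Ee_u\{m(T)\}=1+O(u^{-1/2})$. As $\int m\,d\nu=1$, we conclude that
\begin{equation}
 J(u)=\sigma_*^2\,q(u)\bigl(1+O(u^{-1/2})\bigr).
 \label{eq:tail}
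\end{equation}

\subsection{The overshoot}

Replacing a tail by an equivalent function with a known logarithmic derivative
is a classical device of extreme value theory; compare \cite{BdH}. By
\eqref{eq:tail}, $J/\sigma_*^2$ is such a function.

\begin{proof}[Proof of Theorem~\ref{thm:overshoot}]
Fix $x\geq0$. The function $\log J$ is locally absolutely continuous, and
\eqref{eq:tail} gives
\[
 \log\frac{J(u)}{J(u+x/u)}
 =\int_u^{u+x/u}\frac{v\,q(v)}{J(v)}\,dv
 =\frac{x}{\sigma_*^2}+O(u^{-1/2}).
\]
Using \eqref{eq:tail} again, we find
\[
 \Pp\{u(M-u)>x\mid M>u\}
 =\frac{q(u+x/u)}{q(u)}
 =e^{-x/\sigma_*^2}+O(u^{-1/2}).\qedhere
\]
\end{proof}

\subsection{The location of the minimum}

\begin{proof}[Proof of Theorem~\ref{thm:location}]
Substituting \eqref{eq:tail} into \eqref{eq:main} and dividing by $q(u)$, we get
\[
 \|k_{\mu_u}-k_\nu\|_\infty=O(u^{-1/2}).
\]
If $\mu_{u_n}\Longrightarrow\mu$, then $k_{\mu_{u_n}}(s)\to k_\mu(s)$ for every
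$s$, because $R(s,\cdot)$ is continuous. Thus $k_\mu=k_\nu$, and by the symmetry
of $R$,
\[
 \mathcal E_R(\mu)=\int_Kk_\nu\,d\mu=\int_Kk_\mu\,d\nu
 =\mathcal E_R(\nu)=\sigma_*^2.
\]
So $\mu$ is optimal. If there is no optimal measure other than $\nu$, then $\nu$
is the only limit point of $\mu_u$ as $u\to\infty$ in the compact metrizable
space $\cM(K)$, and therefore $\mu_u\Longrightarrow\nu$.
\end{proof}

\end{document}
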